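\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Counting Fatou components without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational map with connected Julia set, infinitely many Fatou components and no parabolic cycles. Suppose that the boundary of each Fatou component has one point at which no recurrent critical orbit accumulates. We prove that the number of components of area at least $x^{-2}$, divided by $x^\delta$, has a finite limit, where $\delta$ is the hyperbolic dimension. The same holds for diameters when the components are uniform quasi-balls. The limit is positive exactly when a first return map is positively recurrent. For semi-hyperbolic maps this gives the asymptotic formula conjectured by Merenkov and Sabitova. The proof rests on an analogue of Roblin's orbit counting theorem, valid for all non-exceptional maps with no critical orbit dense in the Julia set.
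\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine the asymptotic number of Fatou components of a given size, for rational maps that need not be expanding on their Julia sets in any sense. We begin with some notation.

Let $f$ be a rational map of degree at least $2$, with Julia set $J$ and Fatou set $F$. Distances, derivatives and areas are spherical. The \textit{postcritical set} $\PP$ is the closure of the forward orbits of the critical values. A critical point $c$ is \textit{recurrent} if it lies in its own $\omega$-limit set $\omega(c)$. We let $\Omega$ be the union of the sets $\omega(c)$ over all recurrent critical points. Thus $f$ is semi-hyperbolic if it has no parabolic cycles and $\Omega\cap J=\emptyset$.

For the Fatou components $\{D_k\}_{k\geq0}$ we consider the counting functions
\[
A(x)=\#\{k:\area D_k\geq x^{-2}\},\qquad N(x)=\#\{k:\diam D_k\geq x^{-1}\},
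\]
and the \textit{exponent} $E=\inf\{t:\sum_k(\diam D_k)^t<\infty\}$. The components are \textit{uniform quasi-balls} if there is a constant $\alpha$ with
\begin{equation}\label{Q}\tag{Q}
(\diam D_k)^2\leq\alpha\area D_k\quad\text{for all }k.
\end{equation}

The \textit{hyperbolic dimension} $\delta\in(0,2]$ is the supremum of the Hausdorff dimensions of the compact forward invariant sets on which an iterate of $f$ is uniformly expanding. By \cite{DU,Pr} (see also \cite[Chapter 12]{PU}), every rational map has a \textit{$\delta$-conformal measure}. This is a probability measure $m$ on $J$ such that $m(f(Z))=\int_Z|f'|^\delta\,dm$ whenever $f$ is injective on the Borel set $Z$. We fix one.

When $J\not\subset\PP$, we construct in Section~\ref{S2} a small domain $V$ that meets $J$ and whose first return map $f^\tau$ has univalent branches onto $V$. We call $f$ \textit{positively recurrent} if $m$-almost every point of $V$ returns to $V$ and $\int_V\log|(f^\tau)'|\,dm<\infty$. Our results show that this does not depend on $V$ or $m$. The main theorem is the following.

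\begin{theorem}\label{main}
Let $f$ be a rational map with connected Julia set, infinitely many Fatou components and no parabolic cycles. Assume that
\begin{equation}\label{star}\tag{$*$}
\partial D_k\not\subset\Omega\quad\text{for every }k.
\end{equation}
\begin{enumerate}[label=\emph{(\alph*)}]
\item The limit $\lim_{x\to\infty}A(x)/x^\delta$ exists and is finite.
\item If \eqref{Q} holds, then $\kappa=\lim_{x\to\infty}N(x)/x^\delta$ exists and is finite. Moreover, for any points $y_k\in D_k$ and any continuous function $u$ on the sphere,
\[
\lim_{x\to\infty}\frac1{x^\delta}\sum_{\diam D_k\geq1/x}u(y_k)=\kappa\int u\,dm.
\]
\item These limits are positive if and only if $f$ is positively recurrent.
\end{enumerate}
\end{theorem}

Condition \eqref{star} asks for semi-hyperbolicity at a single point of each boundary. It allows Cremer points, infinitely renormalizable critical points and Julia sets of positive area. It is automatic for a real map whose recurrent critical orbits are eventually real: otherwise symmetry would force $J\subset\R\cup\{\infty\}$, leaving at most two Fatou components.

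\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{main} the following hold.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\lim\log A(x)/\log x=\delta$. If \eqref{Q} holds, then also $\lim\log N(x)/\log x=E=\delta$.
\item If $J$ has zero area, then its Hausdorff and Minkowski dimensions equal $\delta$, and $\mathcal H^\delta(J)<\infty$. If in addition $\mathcal H^\delta(J)>0$, then $f$ is positively recurrent.
\item If $f$ is semi-hyperbolic and $s=\dim_HJ$, then $\lim N(x)/x^s\in(0,\infty)$.
\end{enumerate}
\end{corollary}

So the Fatou components detect the hyperbolic dimension. They detect the Hausdorff dimension exactly when $J$ has zero area or $\delta=2$.

The problem comes from circle packings. For an Apollonian packing, Boyd \cite{Bo} identified the growth exponent of $N(x)$ with the dimension $s$ of the residual set, and Kontorovich and Oh \cite{KO} proved that $N(x)/x^s$ has a positive limit. Oh and Shah \cite{OS} extended this, with equidistribution, to packings invariant under a large class of Kleinian groups. The general orbit counting theorem is due to Roblin \cite{Ro}. For a non-elementary Kleinian group with critical exponent $\delta$, the number of orbit points in a hyperbolic ball of radius $R$, divided by $e^{\delta R}$, converges. The limit is positive exactly when the Bowen--Margulis--Sullivan measure is finite.

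Merenkov and Sabitova proved the analogue of Boyd's theorem for hyperbolic rational maps with carpet Julia sets, and conjectured the analogue of the Kontorovich--Oh theorem; see \cite[Section 1]{Nt}. Ntalampekos \cite[Theorem 1.1]{Nt} showed that $N(x)/x^s$ is bounded away from $0$ and $\infty$ for semi-hyperbolic maps, and expected that the limit does not exist in general. Pollicott and Urba\'nski \cite{PoU} obtained exact asymptotics for derivatives and diameters of preimages in strongly regular and in parabolic conformal systems. Their results apply to rational maps with no critical points in $J$, and in substance cover the hyperbolic case of the conjecture.

The return systems that arise here need not be strongly regular. They may be null recurrent or transient, and we prove a counterpart of Roblin's theorem that covers all cases. A map is \textit{exceptional} if it is a Latt\`es map or is conjugate to a power map or to a Chebyshev polynomial up to sign. Such maps have at most two Fatou components.

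\begin{theorem}\label{orbit}
Let $f$ be a non-exceptional rational map with no critical orbit dense in $J$. Let $z$ lie in a component of $\widehat{\mathbb C}\setminus\PP$ that meets $J$. Then there is $c(z)\in[0,\infty)$ such that, for every continuous $u$,
\begin{equation}\label{count}
\lim_{T\to\infty}\frac1{T^\delta}\sum_{n\geq0}\ \sum_{\substack{f^n(w)=z\\|(f^n)'(w)|\leq T}}u(w)=c(z)\int u\,dm.
\end{equation}
Moreover, $c(z)>0$ if and only if $f$ is positively recurrent.
\end{theorem}

Here parabolic cycles, rotation domains and disconnected Julia sets are all permitted.

Our results do not cover all rational maps. Apart from Remark~\ref{carpet}, we do not treat a recurrent critical orbit that accumulates on the whole boundary of a Fatou component. We obtain no error term. The limits vanish whenever $\delta=2$, but we do not construct an example with $\delta<2$ in which they vanish.

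In Section~\ref{S2} we show that one semi-hyperbolic point can replace the conformal elevator of \cite{Nt}, and we construct $V$. This construction is due to Rivera-Letelier \cite{RL}, and was adapted to points outside $\PP$ by Dobbs \cite{Do}. In Section~\ref{S3} we prove Theorem~\ref{orbit} by renewal theory, an approach to counting that goes back to Lalley \cite{La}. In Section~\ref{S4} we pass from preimages to components. The main point there is that, with no assumption on their shapes, most components have almost all of their area in a part of bounded geometry. The deduction of Corollary~\ref{cor}(b) from a count of Whitney-type disks follows Bishop \cite{Bi}; for other classes of maps, compare \cite{GS,AL}.

\section{Conformal elevator at a single point}\label{S2}

We write $|u-v|$ for the spherical distance. The symbols $\lesssim$ and $\simeq$ denote inequality and equality up to multiplicative constants.

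A \textit{branch of order $n\geq0$} on a domain $W$ is a holomorphic map $g$ with $f^n\circ g=\mathrm{id}$. Branches are injective, and those defined on $W$ form a normal family. We use three classical facts; see \cite{Mi,PU}.
\begin{enumerate}
\item[(K)] (Koebe) Let $K\subset W$ be compact and connected, and let $g$ be a branch on $W$. With constants independent of $g$, the function $\log|g'|$ is Lipschitz on $K$, and
\[
|g(u)-g(v)|=e^{O(|u-v|)}|g'(u)|\,|u-v|\quad\text{for }u,v\in K.
\]
Also, $g(W)$ contains a disk of radius $\simeq|g'(u)|$ about $g(u)$.
\item[(S)] If $W$ meets $J$, then $|g'|\to0$ uniformly on compact subsets of $W$ as the order of $g$ tends to infinity.
\item[(E)] If $W$ meets $J$, then $f^n(W)\supset J$ for all large $n$, and $\bigcup_nf^n(W)$ contains every point that is not superattracting periodic.
\end{enumerate}
For every Borel set $Z$ we have $m(f^n(Z))\leq\int_Z|(f^n)'|^\delta\,dm$. By (E), every open set that meets $J$ has positive measure.

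The set $\PP\cap J$ is the union of a countable set and the sets $\omega(c)$ for critical points $c\in J$. If $\PP\supset J$, then by Baire's theorem one of the latter has interior in $J$, so it equals $J$ by (E). Hence $J\not\subset\PP$ whenever no critical orbit is dense in $J$. This holds under \eqref{star}, since a critical point with dense orbit in $J$ is recurrent.

For $z\notin\PP$, let $\G_z$ be the set of germs of branches at $z$. They correspond to the pairs $(n,w)$ with $f^n(w)=z$. We call $z$ \textit{visible} if there are $\eta>0$ and finitely many paths $\alpha_i$ from $z$ to points $x_i\in J$ with the following property. Each $g\in\G_z$ can be continued along one of the paths, and at every point of that path the continued germ extends to the disk of radius $2\eta$ about the point.

For each $g$ we choose such a path and denote by $\tilde g$ the resulting branch on $B(x_i,2\eta)$. By (K), for $y\in B(x_i,\eta)$,
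\begin{equation}\label{vis}
|\tilde g'(y)|\simeq|g'(z)|\quad\text{and}\quad|\tilde g(y)-g(z)|\lesssim|g'(z)|.
\end{equation}
By (S), these quantities tend to $0$ with the order of $g$. The same estimates hold for the branches $f^k\circ g$, continued along the same path.

Every point in a component of $\widehat{\mathbb C}\setminus\PP$ that meets $J$ is visible, by means of a single path. The next lemma also covers points that $\PP$ separates from $J$.

\begin{lemma}\label{visible}
Let $U$ be a component of an attracting basin. If some $x\in\partial U$ is neither parabolic nor in $\Omega$, then every $z\in U\setminus\PP$ is visible.
\end{lemma}

\begin{proof}
By Ma\~n\'e's theorem \cite[Theorem II]{Ma}, there are a disk $B$ about $x$ and an integer $D$ such that $f^n:W\to B$ has degree at most $D$, for every $n$ and every component $W$ of $f^{-n}(B)$. Such a $W$ has at most $D$ ends. By the Riemann--Hurwitz formula, $f^n|_W$ has at most $2D-2$ critical values.

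The set $U\cap\PP$ is countable. So we can join $z$ within $U\setminus\PP$ to the center $z'$ of a disk $\Delta\subset(B\cap U)\setminus\PP$. Join $z'$ to $2D-1$ distinct points of $J\cap B$ by arcs in $B$ that meet only at $z'$. For small $\eta$, the $2\eta$-neighborhoods of these arcs lie in $B$ and are pairwise disjoint outside $\Delta$, and the $2\eta$-neighborhood of the first path avoids $\PP$.

Continue $g\in\G_z$, of order $n$, to $z'$. Let $W$ be the component of $f^{-n}(B)$ that contains its value there. No critical value of $f^n|_W$ lies in $\Delta$, so one of the $2D-1$ neighborhoods contains none. Along the corresponding arc, $g$ continues as required.
\end{proof}

From now on we assume that $J\not\subset\PP$. Fix a point $x_0\in J\setminus\PP$ that is neither periodic nor critical, and a disk $B(x_0,2R)$ that avoids $\PP$ and the critical points. By (S), all branches of large order have $|g'|\leq1/10$ on $B(x_0,R)$. Since $x_0$ is not periodic, we can choose $r<R/4$ such that, for every branch $g$ of positive order,
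\begin{equation}\label{contr}
g(B(x_0,3r))\cap B(x_0,3r)\neq\emptyset\ \Longrightarrow\ |g'|\leq1/10\text{ on }B(x_0,3r).
\end{equation}
Put $B=B(x_0,r)$, and let $V$ be the component of $\bigcup_{n\geq0}f^{-n}(B)$ that contains $B$.

\begin{lemma}\label{nice}
We have $V\subset B(x_0,2r)$. For every branch $g$ on $V$, either $g(V)\subset V$ or $g(V)\cap V=\emptyset$.
\end{lemma}

\begin{proof}
Let $V_n$ be the component of $O_n=\bigcup_{j\leq n}f^{-j}(B)$ that contains $B$, so that $V=\bigcup V_n$. We show by induction that $V_n\subset B(x_0,2r)$. The set $V_n$ is the union of $B$ and the components $Y$ of $f^{-1}(O_{n-1})$ that meet $B$. For such a $Y$, let $k\geq1$ be least such that $f^k(Y)$ meets $B$. Then $f^k(Y)$ is a connected subset of $O_{n-k}$, so it lies in $V_{n-k}\subset B(x_0,2r)$. Thus $Y\subset g(B(x_0,2r))$ for a branch $g$ of order $k$, and $\diam Y\leq4r/10$ by \eqref{contr}. This completes the induction.

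The second assertion holds because $g(V)$ is a connected subset of $\bigcup_nf^{-n}(B)$.
\end{proof}

We distinguish three families of branches $g$ on $V$, where $n$ denotes the order:
\begin{itemize}
\item $\Gamma$ consists of those with $g(V)\subset V$;
\item $\mathcal I$ consists of those in $\Gamma$ with $n\geq1$ and $f^k(g(V))\cap V=\emptyset$ for $0<k<n$;
\item $\mathcal E$ consists of those with $f^k(g(V))\cap V=\emptyset$ for $0\leq k<n$.
\end{itemize}
The identity belongs to $\Gamma$ and to $\mathcal E$. By Lemma~\ref{nice}, $\Gamma$ is the free monoid generated by $\mathcal I$, and every branch is uniquely of the form $e\circ\gamma$ with $e\in\mathcal E$ and $\gamma\in\Gamma$. The elements of $\mathcal I$ are the inverse branches of the first return map.

Put $X=\overline V$. The sets $e(V)$, $e\in\mathcal E$, are pairwise disjoint, and so are the sets $\phi(V)$, $\phi\in\mathcal I$. By conformality and (K),
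\begin{equation}\label{sums}
\sum_{e\in\mathcal E}\sup_X|e'|^\delta<\infty,\qquad\sum_{\phi\in\mathcal I}\sup_X|\phi'|^\delta<\infty.
\end{equation}

For $z\notin\PP$, let $\mathcal A_z$ be the set of $g\in\G_z$, of order $n$ say, with $f^k(g(z))\notin V$ for $0\leq k\leq n$. Let $\mathcal B_z$ be the set of those with $g(z)\in V$ and $f^k(g(z))\notin V$ for $1\leq k\leq n$. These describe the backward orbits that avoid $V$, and those that have just entered it for the first time. By (E), $\mathcal B_z\neq\emptyset$.

\begin{lemma}\label{avoid}
If $z$ is visible, then $\sum_{g\in\mathcal A_z\cup\mathcal B_z}|g'(z)|^\delta<\infty$.
\end{lemma}

\begin{proof}
Put $V'=B(x_0,r/2)$. By (E), for each $i$ there are a set $Z_i\subset B(x_i,\eta)$ of positive measure and an integer $j_i$ with $f^{j_i}(Z_i)\subset V'$.

Let $g\in\mathcal A_z$ have order $n$ and path $\alpha_i$, and let $y\in\tilde g(Z_i)$. By \eqref{vis}, there is a fixed $n_0$ such that $|f^k(y)-f^k(g(z))|<r/2$ for $0\leq k\leq n-n_0$. Since $f^k(g(z))\notin B$, the first entry time of $y$ into $V'$ lies in $(n-n_0,n+j_i]$. So $y$ determines $n$ up to a bounded error. For fixed $n$ and $i$, different branches $g$ give disjoint sets $\tilde g(Z_i)$. Hence all these sets have bounded overlap. As $m(\tilde g(Z_i))\simeq|g'(z)|^\delta$, the sum over $\mathcal A_z$ converges.

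If $g\in\mathcal B_z$ has positive order, then $f\circ g\in\mathcal A_z$. This correspondence is at most $\deg f$ to one, and $|f'|$ is bounded below on $X$. So the sum over $\mathcal B_z$ converges too.
\end{proof}

Write $t_g=-\log|g'|$. Each non-trivial $\gamma\in\Gamma$ is a contraction of $X$ and has a unique fixed point $q_\gamma$. The standard Sierpi\'nski carpet has an oscillating counting function because its scaling factors are powers of one number. The following lemma excludes this here.

\begin{lemma}\label{lattice}
If $f$ is not exceptional, the numbers $t_\gamma(q_\gamma)$ generate a dense subgroup of $\R$.
\end{lemma}

\begin{proof}
Suppose that they all lie in $a\mathbb Z$. Let $p$ be a repelling periodic point, with period $k$ and multiplier $\lambda$, on which no critical orbit lands. Let $\psi$ be the branch of order $k$ that fixes $p$. By (E), there is a branch $g_2$ near $p$ with $g_2(p)\in V$. Take a small disk $\Delta$ about $p$ with $\psi(\Delta)\subset\Delta$ and $g_2(\Delta)\subset V$. By (E) and (S), there is a branch $g_1$ with $g_1(X)\subset\Delta$.

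The branches $\gamma_n=g_2\circ\psi^n\circ g_1$ lie in $\Gamma$, and their fixed points tend to $g_2(p)$. By Koenigs' theorem, $|\lambda|^n|(\psi^n)'|$ converges locally uniformly on $\Delta$ to a positive function. Hence $t_{\gamma_n}(q_{\gamma_n})-n\log|\lambda|$ converges. Taking consecutive differences gives $\log|\lambda|\in a\mathbb Z$.

We have excluded only finitely many cycles. So the numbers $\log|\lambda|$, over all cycles with $\lambda\neq0$, span a finite-dimensional vector space over $\mathbb Q$. By a theorem of Ji, Xie and Zhang \cite{JXZ}, this space is infinite-dimensional for every non-exceptional rational map, a contradiction.
\end{proof}

\section{Counting preimages}\label{S3}

In this section $f$ is non-exceptional and $J\not\subset\PP$. We prove \eqref{count} for all visible points. Write
\[
N_z(T)=\#\{g\in\G_z:|g'(z)|\geq1/T\},
\]
and let $Y=V\setminus\bigcup_{\phi\in\mathcal I}\phi(V)$ be the set of points of $V$ that never return.

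Suppose first that $m(Y)>0$. The sets $\gamma(Y)$, $\gamma\in\Gamma$, are pairwise disjoint, so $\sum_\gamma\sup_X|\gamma'|^\delta<\infty$. By \eqref{sums}, the series $\sum_{g\in\G_z}|g'(z)|^\delta$ is uniformly bounded for $z\in V$. Therefore $N_z(T)\lesssim T^\delta$ uniformly on $V$, and \eqref{count} holds on $V$ with $c(z)=0$.

Suppose now that $m(Y)=0$. The operator
\[
\mathcal Lu=\sum_{\phi\in\mathcal I}|\phi'|^\delta\,u\circ\phi
\]
is bounded on $C(X)$ by \eqref{sums}, and $\int_V\mathcal Lu\,dm=\int_Vu\,dm$. By (K), the functions $\log\mathcal L^n1$ are uniformly Lipschitz. A subsequential limit of the Ces\`aro means of $\mathcal L^n1$ is therefore a positive Lipschitz function $h$ with $\mathcal Lh=h$. We normalize it so that $\mu=h\,m|_V$ is a probability measure, and put
\[
p_\gamma=|\gamma'|^\delta\,\frac{h\circ\gamma}{h},\qquad\chi=\int\sum_{\phi\in\mathcal I}p_\phi t_\phi\,d\mu=\int\log|(f^\tau)'|\,d\mu\in(0,\infty].
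\]
Thus $f$ is positively recurrent exactly when $m(Y)=0$ and $\chi<\infty$.

The $p_\phi$ are the transition probabilities of a Markov chain on $X$ with stationary measure $\mu$. Each step increases $t_\gamma$ by at least $\log10>2$, so
\begin{equation}\label{strip}
\sum_{\gamma:\ s\leq t_\gamma(z)<s+2}p_\gamma(z)\leq1\qquad(z\in X,\ s\in\R).
\end{equation}

The next lemma is a form of Kesten's Markov renewal theorem \cite{Ke}. We include a proof, modeled on the classical one in \cite[Chapter XI]{Fe}, because we need the case $\chi=\infty$.

\begin{lemma}\label{renewal}
Let $\varphi\geq0$ be a compactly supported Lipschitz function on $X\times\R$, and put
\[
H(z,t)=\sum_{\gamma\in\Gamma}p_\gamma(z)\,\varphi(\gamma(z),t_\gamma(z)-t).
\]
Then $H(z,t)\to\chi^{-1}\iint\varphi\,d\mu\,ds$ as $t\to\infty$, for every $z\in X$.
\end{lemma}

\begin{proof}
The maps $\gamma$, $t_\gamma$ and $\log p_\gamma$ are Lipschitz uniformly in $\gamma$. By \eqref{strip}, $H$ is bounded and Lipschitz. It vanishes for very negative $t$, and
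\begin{equation}\label{req}
H(z,t)=\varphi(z,-t)+\sum_{\phi\in\mathcal I}p_\phi(z)H(\phi(z),t-t_\phi(z)).
\end{equation}
Every sequence $t_k\to\infty$ has a subsequence along which $H(z,t+t_k)$ converges locally uniformly. The limit is a bounded Lipschitz solution of
\begin{equation}\label{hom}
K(z,t)=\sum_{\phi\in\mathcal I}p_\phi(z)K(\phi(z),t-t_\phi(z)).
\end{equation}

We claim that every bounded Lipschitz solution $K$ of \eqref{hom} is constant. Fix a non-trivial $\gamma\in\Gamma$ and put $q=q_\gamma$, $a=t_\gamma(q)$ and $G(z,t)=K(z,t+a)-K(z,t)$. Suppose that $M=\sup G>0$. Replacing $K$ by a limit of its translates in $t$, we may assume that $G\leq M$ and $G(z_*,0)=M$ for some $z_*\in X$. Since $G$ solves \eqref{hom} and all the $p_\phi$ are positive,
\[
G(\gamma^n(z_*),-t_{\gamma^n}(z_*))=M\quad\text{for all }n.
\]
Now $\gamma^n(z_*)\to q$ geometrically, so $t_{\gamma^n}(z_*)=na+b+o(1)$ for some $b$. Hence $G(q,-na-b)\to M$. But the partial sums of this sequence telescope, so they are bounded, a contradiction.

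Thus $G\leq0$. The same argument for $-K$ shows that $K$ has period $a$ in $t$. By Lemma~\ref{lattice}, $K$ does not depend on $t$. If $z$ is a point where $K$ is largest or smallest, then \eqref{hom} gives $K(z)=K(\gamma^n(z))\to K(q)$. This proves the claim.

It remains to identify the constant $K$. Integrate \eqref{req} over $X\times(-\infty,t]$ against $\mu\times ds$ and use the stationarity of $\mu$. This gives
\[
\int\sum_{\phi\in\mathcal I}p_\phi(z)\int_0^{t_\phi(z)}H(\phi(z),t-s)\,ds\,d\mu(z)=\int\int_{-t}^\infty\varphi(z,s)\,ds\,d\mu(z).
\]
Let $t=t_k\to\infty$. If $\chi<\infty$, dominated convergence gives $K\chi=\iint\varphi\,d\mu\,ds$. If $\chi=\infty$, Fatou's lemma gives $K=0$. In both cases $K$ is independent of the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbit}]
We first complete the case $z\in V$, where we may assume that $m(Y)=0$. For $e\in\mathcal E$ put
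\[
\varphi_e(y,s)=\frac{u(e(y))}{h(y)}\exp(\delta s)\,\mathbf 1_{\{s\leq-t_e(y)\}}.
\]
Then
\[
\frac1{T^\delta}\sum_{\gamma:\ |(e\circ\gamma)'(z)|\geq1/T}u(e(\gamma(z)))=h(z)\sum_{\gamma}p_\gamma(z)\,\varphi_e(\gamma(z),t_\gamma(z)-\log T).
\]
The function $\varphi_e$ is continuous off a set of $(\mu\times ds)$-measure zero, and it decays exponentially as $s\to-\infty$. By \eqref{strip} and approximation, Lemma~\ref{renewal} applies to it. The right side thus tends to
\[
\frac{h(z)}{\delta\chi}\int_V(u\circ e)\,|e'|^\delta\,dm=\frac{h(z)}{\delta\chi}\int_{e(V)}u\,dm.
\]
By \eqref{strip} it is also $O(\|u\|_\infty\sup_X|e'|^\delta)$, uniformly in $z\in V$ and $T>0$. So \eqref{sums} allows us to sum over $e$.

The sets $e(V)$ cover almost all of $J$. Indeed, let $Z$ be the set of points of $J$ that never visit $V$, and choose $n$ with $f^n(V)\supset J$. The points of $V\cap f^{-n}(Z)$ visit $V$ finitely often, so they lie in the null set $\bigcup_\gamma\gamma(Y)$. Their image under $f^n$ is $Z$, whence $m(Z)=0$.

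This proves \eqref{count} on $V$, with $c=h/(\delta\chi)$. In all cases we have obtained
\begin{equation}\label{unif}
N_z(T)\leq CT^\delta\qquad(z\in V,\ T>0).
\end{equation}
Also, $c\simeq1$ on $V$ if $f$ is positively recurrent, and $c=0$ on $V$ otherwise.

Now let $z$ be any visible point. Each element of $\G_z\setminus\mathcal A_z$ is uniquely of the form $g\circ b$ with $b\in\mathcal B_z$ and $g\in\G_{b(z)}$. By Lemma~\ref{avoid}, the set $\mathcal A_z$ contributes $o(T^\delta)$. By the same lemma and \eqref{unif}, we may pass to the limit term by term in the sum over $b$. This proves \eqref{count}, with
\begin{equation}\label{entry}
c(z)=\sum_{b\in\mathcal B_z}|b'(z)|^\delta c(b(z)).
\end{equation}
The sum is finite, and it is positive exactly when $f$ is positively recurrent.
\end{proof}

\section{Size of Fatou components}\label{S4}

We now make the assumptions of Theorem~\ref{main}. By \cite[Corollary]{Ma}, the boundary of a rotation domain lies in $\Omega$. So \eqref{star} and Sullivan's theorem imply that $F$ is a union of attracting basins. By Lemma~\ref{visible}, \eqref{count} holds at every point of $F\setminus\PP$.

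Take small closed forward invariant neighborhoods of the attracting cycles, and let $K$ be their preimage under a high iterate. Then $K\subset F$ is compact, $f(K)\subset K$, $\PP\cap F\subset\operatorname{int}K$, and every orbit in $F$ enters $K$. Cover the compact set $f^{-1}(K)\setminus\operatorname{int}K$ by finitely many disks $B(z_i,\rho)$, centered in it, with $B(z_i,2\rho)\subset F\setminus\PP$.

We call $Q=g(B(z_i,\rho))$, for $g\in\G_{z_i}$, a \textit{cell} of size $|Q|=|g'(z_i)|$. The cells cover $F\setminus K$. By (K), $\area Q\simeq|Q|^2$ and $\dist(Q,J)\gtrsim|Q|$. If $\delta<2$, a dyadic summation shows the following for any family of cells:
\begin{equation}\label{dyadic}
\limsup_{T\to\infty}T^{2-\delta}\sum_{|Q|<1/T}|Q|^2\ \lesssim\ \limsup_{T\to\infty}T^{-\delta}\,\#\{Q:|Q|\geq1/T\}.
\end{equation}

Let $\U_0$ be the finite, forward invariant family of components that meet $K$. Let $\U_1$ be the finite, non-empty family of the other components that $f$ maps into $\U_0$. Each $U\in\U_1$ is simply connected, because $J$ is connected, and it is disjoint from $\PP$. So every germ of a branch at a point of $U$ extends to $U$. Every component outside $\U_0$ equals $g(U)$ for exactly one $U\in\U_1$ and one branch $g$ on $U$. It therefore suffices to count these branches for each $U$.

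\begin{lemma}\label{tail}
Let $\delta<2$, $U\in\U_1$ and $\varepsilon>0$. Then there is a compact connected set $S\subset U$ such that
\[
\limsup_{x\to\infty}x^{-\delta}\,\#\{g:\area g(U\setminus S)\geq x^{-2}\}\leq\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $\mathcal X_i$ be the set of $b\in\G_{z_i}$ for which $b(z_i)$ lies in a member of $\U_1$. We consider only the indices with $\mathcal X_i\neq\emptyset$, and claim that
\begin{equation}\label{exit}
c(z_i)=\sum_{b\in\mathcal X_i}|b'(z_i)|^\delta c(b(z_i)).
\end{equation}
This is trivial if $c\equiv0$, so let $f$ be positively recurrent. From \eqref{count} we get
\[
c(w)=\sum_{f(w')=w}|f'(w')|^{-\delta}c(w')\qquad(w\in F\setminus\PP).
\]
Dividing by $c(w)$ gives the transition probabilities of a Markov chain of backward orbits. The claim says that the chain started at $z_i$ almost surely reaches a member of $\U_1$. This is clear if $z_i$ is already in one. Otherwise $z_i$ is in a member of $\U_0$, and we must show that the chain leaves $\U_0$.

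A backward orbit that never leaves $\U_0$ stays in one cycle of components, the one containing $z_i$. Since $\mathcal X_i\neq\emptyset$, there is $U'\in\U_1$ that maps onto each component of this cycle in a bounded number of steps. By (E), finitely many sets $f^n(V)$ cover $\overline{U'}$. As $c\simeq1$ on $V$, it follows that $c$ is bounded below on $U'$. So from any point of $V$ in the cycle, the chain moves to $U'$ in a bounded number of steps with probability bounded below. By \eqref{entry}, the chain almost surely visits $V$ infinitely often. Hence it almost surely leaves $\U_0$, and \eqref{exit} follows.

Given $\varepsilon'>0$, choose finite sets $\mathcal X_i'\subset\mathcal X_i$ that carry all but $\varepsilon'$ of the sums in \eqref{exit}. Let $S\subset U$ be a compact connected set that contains those cells $b(B(z_i,\rho))$, $b\in\mathcal X_i'$, which lie in $U$. Then $g(U\setminus S)$ is covered by the cells belonging to the branches $g\circ b$, where $b\in\mathcal X_i\setminus\mathcal X_i'$ and $b(z_i)\in U$.

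An orbit passes through $\U_1$ at most once. So the number of all these cells, over all $g$, that have size at least $1/T$ is at most
\[
\sum_i\Big(N_{z_i}(T)-\sum_{b\in\mathcal X_i'}N_{b(z_i)}(T|b'(z_i)|)\Big)\lesssim(\varepsilon'+o(1))T^\delta.
\]
If $\area g(U\setminus S)\geq x^{-2}$, then either one of the cells for $g$ has size at least $1/x$, or the squares of the sizes of the smaller ones add up to $\gtrsim x^{-2}$. By \eqref{dyadic}, this happens for at most $C(\varepsilon'+o(1))x^\delta$ branches $g$. It remains to take $\varepsilon'$ small.
\end{proof}

In the next lemma, $\sigma$ stands for either $\diam$ or $\sqrt{\area}$.

\begin{lemma}\label{sizes}
Let $U\in\U_1$, and let $S\subset U$ be a connected set containing a neighborhood of a point $z$. Assume that
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\diam g(S)\to0$ as the order of $g$ tends to infinity, and
\item $\displaystyle\lim_{L\to\infty}\limsup_{x\to\infty}x^{-\delta}\,\#\{g:\sigma(g(S))\geq1/x>L|g'(z)|\}=0$.
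\end{enumerate}
Then there is $C_S\in[0,\infty)$ such that, for every continuous $u$,
\[
\lim_{x\to\infty}x^{-\delta}\sum_{\sigma(g(S))\geq1/x}u(g(z))=C_S\int u\,dm.
\]
Moreover, $C_S>0$ if and only if $c(z)>0$.
\end{lemma}

\begin{proof}
We may assume that $0\leq u\leq1$. Denote the normalized sum by $\Sigma(x)$. Given $\varepsilon\in(0,r)$, choose $L$ for which the upper limit in (ii) is at most $\varepsilon$. Then $\limsup\Sigma(x)\leq L^\delta c(z)+\varepsilon$. This shows that $\Sigma$ is bounded for large $x$, and it settles the case $c(z)=0$. So assume that $c(z)>0$.

Choose $n_0$ such that $\diam g(S)<\varepsilon$ for all branches of order at least $n_0$. Let $\mathcal C$ consist of the branches $b\circ g_0$, where $g_0\in\G_z$ has order $n_0$ and $b\in\mathcal B_{g_0(z)}$. No element of $\mathcal C$ extends another, and by \eqref{entry},
\[
c(z)=\sum_{a\in\mathcal C}|a'(z)|^\delta c(a(z)).
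\]
Choose a finite set $\mathcal C'\subset\mathcal C$ that carries all but $\varepsilon L^{-\delta}$ of this sum. By \eqref{count} and the choice of $L$, the branches not of the form $g\circ a$ with $a\in\mathcal C'$ contribute at most $2\varepsilon+o(1)$ to $\Sigma(x)$.

For $a\in\mathcal C'$, the set $a(S)$ meets $V$ and has diameter less than $\varepsilon$. So it lies in $B(x_0,3r)$. Every $g\in\G_{a(z)}$ is defined on $B(x_0,2R)$, and (K) gives
\[
\sigma(g(a(S)))=e^{O(\varepsilon)}\,|g'(a(z))|\,\sigma(a(S)).
\]
Put $M_\varepsilon=\sum_{a\in\mathcal C'}\sigma(a(S))^\delta c(a(z))$. Applying \eqref{count} at the points $a(z)$, we get
\[
e^{-C\varepsilon}M_\varepsilon\int u\,dm\leq\liminf\Sigma(x)\leq\limsup\Sigma(x)\leq e^{C\varepsilon}M_\varepsilon\int u\,dm+2\varepsilon.
\]
Taking $u=1$ shows that $M_\varepsilon$ is bounded. Let $\varepsilon\to0$ along a sequence on which $M_\varepsilon$ converges, and call the limit $C_S$. Finally, $C_S>0$ because $\sigma(g(S))\gtrsim|g'(z)|$.
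\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $U\in\U_1$ and $z\in U$. Suppose first that $\delta=2$. The areas of the components are summable, so $A(x)=o(x^2)$. Under \eqref{Q}, also $N(x)\leq A(\sqrt\alpha\,x)=o(x^2)$. Since $\area g(U)\gtrsim|g'(z)|^2$, we have $c(z)=0$, so $f$ is not positively recurrent. This proves the theorem for $\delta=2$. From now on, let $\delta<2$.

For (a), let $S\subset U$ be a compact connected neighborhood of $z$. By (K), both $\diam g(S)$ and $\sqrt{\area g(S)}$ are comparable to $|g'(z)|$, which tends to $0$ by \eqref{vis}. So Lemma~\ref{sizes} applies to $S$ with $\sigma=\sqrt{\area}$.

Given $\varepsilon\in(0,1)$, take $S$ large enough to satisfy Lemma~\ref{tail} with $\varepsilon^2$ in place of $\varepsilon$. If $\area g(U)\geq x^{-2}$, then
\[
\area g(S)\geq(1-\varepsilon)x^{-2}\quad\text{or}\quad\area g(U\setminus S)\geq\varepsilon x^{-2}.
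\]
Hence the upper and lower limits of $x^{-\delta}\#\{g:\area g(U)\geq x^{-2}\}$ lie between $C_S$ and $(1-\varepsilon)^{-1}C_S+\varepsilon$. They are therefore finite and equal, and they are positive exactly when $c(z)>0$.

For (b), we apply Lemma~\ref{sizes} to $U$ itself, with $\sigma=\diam$. Condition (i) follows from \eqref{Q} and the summability of the areas. To check (ii), take $S$ from Lemma~\ref{tail}. Suppose that $\diam g(U)\geq1/x>L|g'(z)|$. Then $\area g(U)\geq x^{-2}/\alpha$. If $L$ is large in terms of $S$, then (K) gives $\area g(S)\leq x^{-2}/(2\alpha)$, so $\area g(U\setminus S)\geq x^{-2}/(2\alpha)$. The number of such $g$ is at most $((2\alpha)^{\delta/2}\varepsilon+o(1))x^\delta$, which proves (ii). Since the diameters tend to $0$, we may replace $g(z)$ by any point of $g(U)$ in the conclusion.

Summing over $U\in\U_1$ proves (a) and (b). Part (c) follows because $c(z)>0$ exactly when $f$ is positively recurrent.
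\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) The upper bounds follow from Theorem~\ref{main}. For the lower bounds, fix $U\in\U_1$, $z\in U$ and $t<\delta$. Take an expanding invariant compact set $\Lambda$ with $\dim_H\Lambda>t$. By uniform expansion, there is $\rho_1>0$ with the following property. For every $y\in\Lambda$ and small $\ell>0$, there are $n$ and a branch $g$ on $B(f^n(y),2\rho_1)$ with $g(f^n(y))=y$ and $|g'(f^n(y))|\simeq\ell$.

By (E), a fixed finite subset of $\G_z$ has a value within $\rho_1$ of every point of $J$. Composing, we obtain an element of $\G_z$ with derivative $\simeq\ell$ and value within $C\ell$ of $y$. For all small $\ell$, the set $\Lambda$ contains $\ell^{-t}$ points at mutual distance greater than $2C\ell$. Hence $N_z(T)\gtrsim T^t$ for large $T$. By (K), $A(x)\gtrsim x^t$ and $N(x)\gtrsim x^t$. Under \eqref{Q} we thus have $N(x)=x^{\delta+o(1)}$, and a dyadic summation gives $E=\delta$.

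(b) We always have $\dim_HJ\geq\delta$, so we may assume that $\delta<2$. For small $\varepsilon$, the Fatou points within distance $\varepsilon$ of $J$ are covered by cells of size $\lesssim\varepsilon$. By \eqref{count} and \eqref{dyadic}, the $\varepsilon$-neighborhood of $J$ has area $O(\varepsilon^{2-\delta})$. So $J$ can be covered by $O(\varepsilon^{-\delta})$ disks of radius $\varepsilon$. This gives the equality of dimensions and $\mathcal H^\delta(J)<\infty$. If $f$ is not positively recurrent, the same estimates hold with $o$ in place of $O$, and $\mathcal H^\delta(J)=0$.

(c) For a semi-hyperbolic map, \eqref{star} is immediate, and \eqref{Q} is property (1) established in \cite[Section 4]{Nt}. By \cite[Theorem 1.1]{Nt}, $N(x)\simeq x^s$. That paper measures $\diam\partial D_k$, which equals $\diam D_k$ for all but finitely many $k$. So $s=\delta$ by (a), and the limit in Theorem~\ref{main}(b) is positive.
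\end{proof}

\begin{remark}\label{carpet}
Suppose that $J$ is a Sierpi\'nski carpet and that $\PP$ meets only finitely many peripheral circles. Then the conclusions of Theorem~\ref{main} about $N(x)$ hold without \eqref{star}, and even in the presence of parabolic cycles or Siegel disks. To see this, let $\U_0$ consist of the periodic components and of those whose closure meets $\PP$, and define $\U_1$ as before. Each $U\in\U_1$ is a Jordan domain whose closure has a simply connected neighborhood disjoint from $\PP$. So the points of $U$ and all their preimages are visible. By (K) and (S), conditions (i) and (ii) of Lemma~\ref{sizes} hold for $S=U$, and the proof of that lemma applies unchanged.
\end{remark}

\end{document}
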